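# Removing the noise floor from parameter estimation by synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synchronizing a model to a scalar time series yields parameter estimates whose error has been observed to be proportional to the noise level $\sigma$. We prove that a corrected cost function does better for Gaussian noise. For analytic models its error from $N$ samples is of order $\sigma/\sqrt N$, apart from terms exponentially small in $1/\sigma^2$ and in $N$. For models with $r$ bounded derivatives the error tends to zero at every noise level, at the rate $(\log\log N/\log N)^r$, even if $\sigma$ is unknown. We construct a system of ODEs for which no estimator is faster. The sampling interval is fixed, and no ergodicity, mixing or hyperbolicity is assumed.

## I. Introduction

A chaotic device can be monitored by fitting a model to one of its outputs and watching the fitted parameters. The accuracy of the fit sets the smallest change that can be detected. It is therefore important to know whether a long record can make up for a noisy sensor.

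Goodwin, Brown and Junge [1] tested the effect of Gaussian noise on the synchronization method of Parlitz *et al.* [2]. In simulations of three models the parameter error was roughly proportional to the noise level. In one example it was about 30% when the noise was as strong as the signal (0 dB).

We keep their setting: several parameters, one scalar measurement, a fixed sampling interval and additive Gaussian noise. We assume that the method identifies the parameters stably from clean data, and we correct its cost function. With

$$\rho(\sigma,N)=\frac{\log(1+\sigma\sqrt{\log N})}{\log N},\tag{1}$$

our results are as follows.

* For analytic models the mean error is $O(\sigma/\sqrt N+e^{-c/\sigma^2}+e^{-cN})$. The first term is unavoidable.
* For models with $r$ bounded derivatives it is $O(\rho^r+N^{-1/4})$. For fixed $\sigma$, however large, this is $O((\log\log N/\log N)^r)$. The same rate is reached when only an upper bound on $\sigma$ is known.
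* For fixed $\sigma$ this rate is optimal among all estimators. The power $\sigma^r$ at small noise is also optimal. Thus the linear law of Ref. [1] is, up to logarithms, the true limit for Lipschitz models, and it can be beaten for smoother ones.

Carlson *et al.* [3] proved convergence of a synchronization scheme for the Lorenz model with clean data. For the same model, Ahmad *et al.* [4] showed that a small synchronization cost forces a small parameter error. They, and Wang *et al.* [5], examine noise numerically. Least squares fits to noisy chaotic data are known to be biased [6,7]. McGoff *et al.* [8] proved consistency of maximum likelihood for classes such as Axiom A attractors, without a rate. Messenger and Bortz [9] obtained consistency of a weak form method as the sampling interval tends to zero.

The closest statistical work is that of Taupin and Butucea [10] on regression with errors in the variables, and its extension to autoregression by Dedecker *et al.* [11]. These authors also deconvolve a least squares cost. They prove upper bounds, which reach $N^{-1/2}$ when a weighted regression function is smoother than the noise density. Ref. [11] requires a stationary, weakly dependent Markov chain with one lag, and a known noise law. We treat an individual deterministic trajectory and a response with infinite memory, track the dependence on $\sigma$, and prove a matching lower bound. We know of no earlier determination of the optimal rate for this problem.

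Several of our tools are borrowed. The unbiased correction is that of Stefanski [12]. Combining it with polynomial approximation, and matching moments for lower bounds, follows Ref. [13]. The scale $\log\log N/\log N$ is familiar from Gaussian deconvolution [14], and bias of order $\sigma^r$ from the estimation of smooth functionals [15]. Our worst case orbits are coded as in the anti-integrable limit [16].

Section II states what we require of the synchronization. Section III defines the estimator and proves the upper bounds. Section IV checks the hypotheses for two models from Ref. [1] and proves the lower bound. Section V concludes.

## II. Synchronization

The device obeys $d\mathbf x/dt=\mathbf F(\mathbf x;p^*)$, where $p^*$ lies in a known closed box $P\subset\mathbb R^q$. We observe

$$s_n=u_n+\sigma\xi_n,\qquad u_n=h(\mathbf x(n\Delta t)),\qquad n=1,\dots,N,$$

where the $\xi_n$ are independent standard Gaussian variables and $N\ge3$. Units are chosen so that $|u_n|\le1/2$. Angle brackets $\langle\cdot\rangle$ denote the average over $N/2<n\le N$.

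A response system with parameter $p$ turns the past signal $U_n=(u_{n-1},u_{n-2},\dots)$ into a prediction $\Phi_p(U_n)$ of $u_n$. Our two basic hypotheses concern clean data only.

**(S) Synchronization.** $u_n=\Phi_{p^*}(U_n)$ for $N/2<n\le N$.

**(I) Identifiability.** $\langle(u_n-\Phi_p(U_n))^2\rangle^{1/2}\ge\kappa|p-p^*|$ for all $p\in P$, where $\kappa>0$.

We also need one of two smoothness conditions, with constants $B$ and $0<\theta<1$. Write $v=(v_1,v_2,\dots)$ and $\partial_j=\partial/\partial v_j$.

**(C$_r$)** For $v,v'\in[-1,1]^{\mathbb N}$,

$$|\Phi_p(v)|\le B,\qquad |\Phi_p(v)-\Phi_{p'}(v')|\le B|p-p'|+B\sum_j\theta^j|v_j-v_j'|,\tag{2}$$

and $|\partial_{j_1}\cdots\partial_{j_l}\Phi_p|\le B\theta^{j_1+\dots+j_l}$ for $l\le r$. Here $r\ge1$ is an integer. Derivatives of order $r$ may be weak, so $r=1$ means Lipschitz.

**(A)** One of the following holds.

* (A1) $\Phi_p(v)$ is holomorphic and satisfies Eq. (2) for $p$ in a complex neighborhood of $P$ and all $v_j$ in a fixed complex neighborhood of $[-1,1]$.
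* (A2) $\Phi_p(v)$ depends only on $v_1,\dots,v_m$ and is real analytic in $(v,p)$ near $\mathcal K\times P$. Here $\mathcal K\subset\mathbb R^m$ is a known compact set containing the clean delay vectors.

Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend on $\Phi$, $P$ and $\kappa$, but not on $\sigma$, $N$, $p^*$ or the trajectory.

These conditions arise in two standard ways. The first is a stable response $\mathbf y_{n+1}=\mathbf G_p(\mathbf y_n,u_n)$ with output $h(\mathbf y_n)$. For sporadic driving, $\mathbf G_p(\mathbf y,u)=\mathbf f_p(\mathbf y+\mathbf K[u-h(\mathbf y)])$, where $\mathbf f_p$ is the time-$\Delta t$ map and $\mathbf K$ is the gain. Suppose that, for $|u|\le1$ and $p\in P$, the map $\mathbf G_p(\cdot,u)$ sends a compact convex set containing the trajectory into itself, with $\|\partial_{\mathbf y}\mathbf G\|\le\gamma<1$. Starting the response in the remote past then defines $\Phi_p$, and both (S) and Eq. (2) hold.

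Suppose also that $\mathbf G$ and $h$ have $r$ bounded derivatives. A derivative of $\mathbf y_n$ of order $l$ whose oldest variable is $v_j$ obeys a linear recursion with factor $\partial_{\mathbf y}\mathbf G$. After $v_j$ has entered, each forcing term contains a lower derivative involving $v_j$. By induction on $l$ the derivative is $O(j^{l-1}\gamma^j)$, so (C$_r$) holds whenever $\gamma<\theta^r<1$. If $\mathbf G$ and $h$ are analytic, the contraction persists on a small complex neighborhood, which gives (A1).

The second way is a delay embedding [17], in which $m$ successive samples determine the state. Then $\Phi_p$ reconstructs the state, advances it and measures it. Its memory is finite, so only the recorded part of the trajectory matters. The examples in Section IV are of this kind.

## III. Parameter Estimation

The method of Ref. [1] minimizes the mean square of $s_n-\Phi_p(s_{n-1},s_{n-2},\dots)$. Its error need not vanish as $N\to\infty$. For instance, a sinusoid of variance $\Sigma^2$ has the predictor $\Phi_p(v)=pv_1-v_2$. The cost tends to $(p-p^*)^2\Sigma^2+\sigma^2(2+p^2)$, which is smallest at $p^*/(1+\sigma^2/\Sigma^2)$. At 0 dB the estimate is half the true value.

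We remove such bias in two steps. The first replaces the response by a polynomial.

**Lemma 1.** *For each integer $k\ge1$ there are real polynomials $Q_p(v_1,\dots,v_m)$ of total degree at most $Ck$, determined by the model alone, such that $|Q_p(U_n)-\Phi_p(U_n)|\le\omega$ and the following hold.*

*(a) Under (C$_r$), $\omega=Ck^{-r}$ and $m\le C\log 2k$. On $[-1,1]^m$ we have $|Q_p|\le C$ and $|Q_p-Q_{p'}|\le C|p-p'|$.*

*(b) Under (A), $\omega=Ce^{-ck}$ and $m\le Ck$. On the complex polydisc of a fixed radius $a>0$ about each $U_n$ we have $|Q_p|\le C$ and $|\partial_jQ_p|\le\gamma_j$, where $\sum_j\gamma_j\le C$. The same bounds, multiplied by $|p-p'|$, hold for $Q_p-Q_{p'}$.*

*Proof.* (a) Take the least $m\ge1$ with $\theta^m\le k^{-r}$. Setting $v_j=0$ for $j>m$ changes $\Phi_p$ by $O(k^{-r})$. Put

$$\Psi(\varphi)=\Phi_p(\cos\varphi_1,\dots,\cos\varphi_m,0,\dots).$$

By the chain rule, $(d/dt)^r\Psi(\varphi+tz)$ is bounded by a finite sum of products $C\prod_i\sum_j\theta^j|z_j|^{l_i}$ with $\sum_i l_i=r$. By Hölder's inequality this is at most $C\sum_j\theta^j|z_j|^r$. The same bound holds for the $r$th difference of $\Psi$ with step $z$. For weak derivatives it follows by mollification.

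Let $n_j=\lceil k\theta^{j/(2r)}\rceil$. Let the $z_j\in[-\pi,\pi]$ be independent, with Jackson densities proportional to $[\sin(n_jz/2)/\sin(z/2)]^{2r+2}$. These are even trigonometric polynomials of degree $k_j=(r+1)(n_j-1)$, and $E|z_j|^r\le Cn_j^{-r}$ [18]. Define

$$T(\varphi)=\sum_{l=1}^r(-1)^{l+1}\binom rl E\,\Psi(\varphi+lz).\tag{3}$$

Up to sign, $\Psi-T$ is the mean of an $r$th difference. Hence

$$|\Psi-T|\le C\sum_j\theta^jn_j^{-r}\le Ck^{-r}.$$

In $\varphi_j$, the function $T$ is an even trigonometric polynomial of degree at most $k_j$. So $T(\varphi)=Q_p(\cos\varphi_1,\dots,\cos\varphi_m)$ for a polynomial of total degree at most $\sum_jk_j\le Ck$. The map $\Psi\mapsto T$ is linear, with norm at most $2^r$ in the supremum norm. This gives the remaining bounds.

(b) Under (A1), truncate at $m=\lceil\epsilon k\rceil$, at a cost $O(\theta^m)$. Choose $b>0$ so that the closed Bernstein ellipse with parameter $e^{2b}$ lies in the given neighborhood of $[-1,1]$. The tensor Chebyshev coefficient with multi-index $\alpha$ is at most $2^mBe^{-2b|\alpha|}$. Let $Q_p$ consist of the terms with $|\alpha|\le k$. On the product of ellipses with parameter $e^b$, the remainder is at most

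$$2^mB\sum_{|\alpha|>k}e^{-b|\alpha|}\le Be^{-bk/2}\Big(\frac2{1-e^{-b/2}}\Big)^m\le Ce^{-bk/4},$$

if $\epsilon$ is a small constant. This holds for complex $p$ as well. Cauchy's estimates and Eq. (2) give the claim, with $\gamma_j=C(\theta^j+e^{-bk/4})$ for $j\le m$.

Under (A2) we use the Bernstein–Walsh–Siciak theorem [19]: a function holomorphic near a polynomially convex compact set is approximated on it, to within $Ce^{-ck}$, by polynomials of degree $k$. The real compact set $\mathcal K\times P$ is polynomially convex, so it has arbitrarily small polynomially convex compact neighborhoods. Apply the theorem on one of them, take real parts of the coefficients, and use Cauchy's estimates. ∎

The second step removes the mean effect of the noise. For a polynomial $W$, let $\widehat W=\exp(-\sigma^2\nabla^2/2)W$, which is a finite sum. If $W(v+z)=\sum_\alpha c_\alpha z^\alpha$, then

$$\widehat W(v+\sigma\xi)=\sum_\alpha c_\alpha\sigma^{|\alpha|}\mathrm{He}_\alpha(\xi),\tag{4}$$

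where the $\mathrm{He}_\alpha$ are the Hermite polynomials. Their orthogonality gives

$$E\,\widehat W(v+\sigma\xi)=W(v),\qquad E\,\widehat W(v+\sigma\xi)^2=\sum_\alpha\alpha!\,\sigma^{2|\alpha|}c_\alpha^2.\tag{5}$$

Put $R_p(v_0,\dots,v_m)=v_0-Q_p(v_1,\dots,v_m)$, and suppose $m\le N/2$. Our estimate $\hat p$ is a minimizer over $P$ of the corrected cost

$$J(p)=\big\langle\widehat{R_p^2}(s_n,s_{n-1},\dots,s_{n-m})\big\rangle.\tag{6}$$

The noisy data enter only through a polynomial. They are never required to keep the response system synchronized.

**Theorem 1.** *Assume (S) and (I), and let $\rho$ be given by Eq. (1).*

*(a) Under (C$_r$), the choice $k=\lfloor c\min(1/\rho,N)\rfloor$ gives*

$$E|\hat p-p^*|\le C(\rho^r+N^{-1/4}).$$

*(b) Under (A), the same choice gives $E|\hat p-p^*|\le C(e^{-c/\rho}+N^{-1/4})$. The choice $k=\lfloor c\min(\sigma^{-2},N)\rfloor$ gives*

$$E|\hat p-p^*|\le C\Big(\frac\sigma{\sqrt N}+e^{-c/\sigma^2}+e^{-cN}\Big).$$

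If $k=0$, or $N$ is below a constant, any point of $P$ satisfies these bounds. Otherwise $m\le N/2$, provided $c$ is small.

The proof needs a bound on the fluctuations of Eq. (6). Write $V_n=(u_n,\dots,u_{n-m})$ and

$$Z[W]=\big\langle\widehat W(s_n,\dots,s_{n-m})-W(V_n)\big\rangle.$$

**Lemma 2.** *If $W$ has degree at most $D\ge1$, then*

$$\|Z[W]\|_{L^{q+1}}\le C\sqrt{\frac{m+1}N}\,(1+C\sigma^2D)^{D/2}\sup_{[-1,1]^{m+1}}|W|,\tag{7}$$

$$\|Z[W]\|_{L^{q+1}}\le\frac{C\sigma}{\sqrt N}\max(1,C\sigma^2D)^{D/2}\sum_{j=0}^m\|\partial_jW\|_a.\tag{8}$$

*Here $\|\cdot\|_a$ is the supremum over the polydiscs of radius $a$ about all the $V_n$.*

*Proof.* By Eq. (4), $Z[W]=\sum_{\alpha\ne0}b_\alpha\sigma^{|\alpha|}\mathrm{He}_\alpha(\xi)$, with $b_\alpha$ independent of $\sigma$. Gaussian hypercontractivity [20] bounds the $L^{q+1}$ norm of such a sum by its $L^2$ norm with $\sigma$ replaced by $\sigma\sqrt q$. It is therefore enough to bound the variance.

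For Eq. (7), let $|W|\le1$ on the cube, and let $|z_j|\le t\le1/4$. The coordinates of $V_n+z$ can be written as $\cos(\varphi_j+i\psi_j)$, with $\varphi_j,\psi_j$ real and $|\psi_j|\le2t$. The function $\tau\mapsto W(\cos(\varphi+\tau\psi))$ has exponential type at most $2tD$ and is bounded by one on the real line. The Phragmén–Lindelöf theorem gives $|W(V_n+z)|\le e^{2tD}$.

For $1\le l\le D$, Parseval's identity on the torus of radius $t=l/(4D)$ now gives

$$\sum_{|\alpha|=l}c_\alpha^2\le e^l(4D/l)^{2l}.$$

Since $\alpha!\le l^l$ and $(D/l)^l\le\binom Dl$, the second moment in Eq. (5) is at most

$$\sum_{l=0}^D\binom Dl(16e\sigma^2D)^l=(1+16e\sigma^2D)^D.$$

Terms of $Z[W]$ more than $m$ steps apart are independent, and Eq. (7) follows.

For Eq. (8), use Parseval's identity at radius $a$ in Eq. (5). This gives

$$E\big(\widehat{\partial_jW}\big)^2\le\max(1,\sigma^2D/a^2)^D\,\|\partial_jW\|_a^2.$$

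The Gaussian Poincaré inequality states that $\mathrm{Var}\,Z\le\sigma^2\sum_{i=1}^NE(\partial Z/\partial s_i)^2$. Each $\partial Z/\partial s_i$ contains at most one term $\widehat{\partial_jW}$ for each $j$, with weight at most $2/N$. Minkowski's inequality gives Eq. (8). ∎

*Proof of Theorem 1.* Put $Z_p=Z[R_p^2]$, so that $J(p)=\langle R_p(V_n)^2\rangle+Z_p$. Apply Lemmas 1 and 2 to $W=R_p^2-R_{p'}^2$. This gives $\|Z_p-Z_{p'}\|_{L^{q+1}}\le\eta|p-p'|$, where, for some constant $C_0$,

$$\eta=C\sqrt{\frac{\log 2k}N}\,(1+C_0\sigma^2k)^{C_0k}\quad\text{in case (a)},$$

$$\eta=\frac{C\sigma}{\sqrt N}\max(1,C_0\sigma^2k)^{C_0k}\quad\text{in case (b)}.$$

The set $\{p\in P:|p-p^*|\le t\}$ has nets of mesh $2^{-i}t$ with $C2^{iq}$ points. Summing the largest increments between successive nets gives

$$\Big\|\sup_{|p-p^*|\le t}|Z_p-Z_{p^*}|\Big\|_{L^{q+1}}\le C\eta t\sum_{i\ge0}2^{iq/(q+1)-i}\le C\eta t.\tag{9}$$

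Let $\delta=|\hat p-p^*|$. By (S), (I) and Lemma 1,

$$\langle R_{p^*}(V_n)^2\rangle^{1/2}\le\omega,\qquad\langle R_{\hat p}(V_n)^2\rangle^{1/2}\ge\kappa\delta-\omega.\tag{10}$$

If $\delta\ge4\omega/\kappa$, then $J(\hat p)\le J(p^*)$ forces $Z_{p^*}-Z_{\hat p}\ge\kappa^2\delta^2/2$. By Eq. (9),

$$\Pr(t<\delta\le2t)\le(C\eta/t)^{q+1}\qquad\text{for }t\ge4\omega/\kappa.$$

Summing over $t,2t,4t,\dots$ and integrating gives $E\delta\le C(\omega+\eta)$.

It remains to insert $k$. Put $x=\sigma\sqrt{\log N}$, and let $k\le c/\rho$ with $c\le1/(16C_0)$. Since $\log(1+x)\ge x/(1+x)$,

$$1+C_0\sigma^2k\le1+x(1+x)\le(1+x)^2.$$

Hence $(1+C_0\sigma^2k)^{C_0k}\le N^{1/8}$, which proves (a). It also proves the first bound in (b) when $\sigma\le N^{1/8}$. For larger $\sigma$ we have $\rho\ge1/8$, and that bound is trivial. Finally, $k\le1/(C_0\sigma^2)$ gives $\eta=C\sigma/\sqrt N$, which proves the second bound in (b). ∎

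The term $\sigma/\sqrt N$ cannot be improved in general. For the model $dx/dt=p-x$ at equilibrium, with $h=x$, the problem is that of estimating a Gaussian mean.

Equation (6) uses the value of $\sigma$. As in adjusted least squares [21], this can be fitted too. Let $J_t$ denote Eq. (6) with the correction computed for variance $t$.

**Theorem 2.** *Assume (S), (I) and (C$_r$), and suppose only a bound $\sigma\le\bar\sigma$ is known. Take $k=\lfloor c\log N/\log\log N\rfloor$, and let $(\hat t,\hat p)$ minimize $t+2|J_t(p)|$ over $[0,\bar\sigma^2]\times P$. Then, with constants that may also depend on $\bar\sigma$,*

$$E|\hat p-p^*|\le C(\log\log N/\log N)^r.$$

*Proof.* We may take $N$ large. Let $D\le Ck$ bound the degree of $R_p^2$, and put $\bar J_t(p)=EJ_t(p)$. Then

$$J_t(p)-\bar J_t(p)=\sum_{l\le D/2}\frac{(\sigma^2-t)^l}{2^ll!}\,Z[\nabla^{2l}R_p^2].$$

By Markov's polynomial inequality, each application of $\nabla^2$ multiplies the supremum on the cube by at most $(m+1)D^4$. Let $Y=\sup_{t,p}|J_t(p)-\bar J_t(p)|$. Equation (7) and the argument for Eq. (9) give

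$$EY\le N^{-1/2}e^{Ck\log k}\le N^{-1/4}$$

for small $c$. The event $Y>k^{-2r}$ therefore contributes $o(k^{-r})$ to the mean error, and we exclude it.

We have $\bar J_t(p)=\langle E\,R_p(V_n+z)^2\rangle$, where $z=\sqrt{\sigma^2-t}\,\zeta$ and $\zeta$ is a standard Gaussian vector. The root is imaginary if $t>\sigma^2$. If $t\le\sigma^2$, the independent additive term $z_0$ gives $\bar J_t(p)\ge\sigma^2-t$. Comparison with the point $(\sigma^2,p^*)$ yields

$$\hat t+2|\bar J_{\hat t}(\hat p)|\le\sigma^2+\varepsilon,\qquad\varepsilon=2\omega^2+4k^{-2r}.$$

For either sign of $\hat t-\sigma^2$, it follows that $|\hat t-\sigma^2|\le\varepsilon$ and $|\bar J_{\hat t}(\hat p)|\le\varepsilon$.

Now fix any $p$, and any $t$ with $|t-\sigma^2|\le\varepsilon$. Equation (3) gives $|\partial_jT|\le C\theta^j$ for real arguments. Since $T$ has degree at most $k_i$ in $\varphi_i$, we get $|\partial_jT(\varphi+w)|\le C\theta^j\exp\sum_ik_i|w_i|$ for complex $w$. If $|\cos\varphi_j|\le1/2$, the equation $\cos(\varphi_j+w_j)=\cos\varphi_j+z_j$ has a solution with $|w_j|\le C|z_j|$. Thus $X=R_p(V_n+z)-R_p(V_n)$ satisfies

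$$|X|\le C\sum_{j\ge0}\theta^j|z_j|\,\exp\Big(C\sum_{i\ge1}k_i|z_i|\Big).$$

Because $\sqrt\varepsilon\sum_ik_i\le Ck^{1-r}\le C$, the Cauchy–Schwarz inequality gives $E|X|^2\le C\varepsilon$. Also,

$$|E\,R_p(V_n+z)^2-R_p(V_n)^2|\le\tfrac12R_p(V_n)^2+3E|X|^2.$$

At $(\hat t,\hat p)$ this gives $\langle R_{\hat p}(V_n)^2\rangle\le C\varepsilon$. Equation (10) then gives $|\hat p-p^*|\le Ck^{-r}$. ∎

## IV. Examples

Our first two examples reduce to a single equation for the measured variable,

$$u^{(d)}=\sum_ic_i(p)\psi_i(z),\qquad z=(u,u',\dots,u^{(d-1)}),\tag{11}$$

with locally Lipschitz $\psi_i$ and a bi-Lipschitz map $p\mapsto(c_i(p))$. Suppose the trajectory lies in a known ball, and the matrix $\langle\psi_i\psi_j\rangle$ is bounded below by a fixed positive multiple of the identity. Then (S) and (I) hold for every sufficiently small fixed $\Delta t$.

To see this, form the difference quotients of orders $0,\dots,d-1$ from $u_{n-1},\dots,u_{n-d}$. Each is an average of the corresponding derivative. By Gronwall's inequality they differ from $z=z(n\Delta t)$ by a function of $(z,p)$ whose size and Lipschitz constant are $O(\Delta t)$ on bounded sets. They therefore determine $z$, and hence $u_n$. This defines $\Phi_p$.

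The solutions for $p$ and $p^*$ through the same $d$ samples differ by $O(\Delta t|p-p^*|)$ on this window. The $d$th difference quotient is an average of Eq. (11), so

$$\Phi_p(U_n)-\Phi_{p^*}(U_n)=\Delta t^d\Big[\sum_i(c_i(p)-c_i(p^*))\psi_i(z)+O(\Delta t|p-p^*|)\Big].$$

This proves (I).

The first example is the circuit of Ref. [1], measured through $u=x_1$. In the notation of that paper, with amplifier response $\alpha f$, elimination gives

$$u'''=-\gamma u-(1+\beta+\gamma\delta)u'-(\gamma+\delta)u''+\gamma\alpha f(u).$$

The four coefficients determine the four parameters when $\gamma$ stays away from zero. The function $f$ has corners but is globally Lipschitz, so $\Phi_p$ is globally defined and satisfies (C$_1$). Under the matrix condition above, the estimates converge at every noise level.

The second example is the generalized Rössler system, for which Ref. [1] took $d=11$ and $u=x_1$:

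$$\dot x_1=p_1x_1-x_2,\qquad\dot x_j=x_{j-1}-x_{j+1}\ \ (1<j<d),\qquad\dot x_d=p_2+p_4x_d(x_{d-1}-p_3).$$

Put $z_j=(-d/dt)^ju$. By induction, $x_j=z_{j-1}+p_1z_{j-2}+(\text{lower derivatives})$ for $j\ge2$. The last equation makes $z_d$ a quadratic polynomial in $z_0,\dots,z_{d-1}$. The coefficients of $1$, $z_{d-1}z_{d-2}$, $z_{d-2}^2$ and $z_{d-1}$ are

$$-p_2,\qquad-p_4,\qquad-p_1p_4,\qquad p_3p_4-p_1.$$

They determine $p$ when $p_4$ stays away from zero. The matrix condition says that the samples do not concentrate on a quadric. The analytic implicit function theorem gives (A2), so Theorem 1(b) applies to all four parameters.

The final example shows that Theorems 1(a) and 2 are optimal.

**Theorem 3.** *For each $r\ge1$ there are a one-parameter system of nine ODEs with $r$ locally bounded derivatives, a smooth scalar measurement, a predictor satisfying (C$_r$), and constants $\kappa,c,N_0>0$ with the following property. Let $N\ge N_0$ and $1/N\le\sigma\le\sqrt N$. For every estimator there are a parameter $p^*$ and an initial condition, satisfying (S) and (I), such that*

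$$E|\hat p-p^*|\ge c\,\rho(\sigma/\sqrt\Lambda,N)^r,\qquad\Lambda=\log[(1+1/\sigma)\log N].$$

For fixed $\sigma$, both $\rho(\sigma,N)$ and $\rho(\sigma/\sqrt\Lambda,N)$ are asymptotic to $\log\log N/(2\log N)$. The upper and lower bounds therefore agree up to a constant. For general $\sigma$, concavity shows that these two quantities differ by a factor of at most $\sqrt\Lambda$.

*Proof.* We build a horseshoe whose orbits are labeled by integer digits. Reversing the sign of $p$ will be compensated by reversing the parity of the digits, and the noise will hide this parity.

*The equations.* Choose the following smooth functions.

* $S_0$ has period 1, and $S_0(z)=10z$ for $|z|\le1/4$.
* $g_0$ has period 2, and $g_0(z)=(-1)^i$ within $1/4$ of each integer $i$.
* $\chi$ is supported in $(3/4,5/4)$, and $\chi(1)=1$.
* $A,a_1,a_2\ge0$ are functions of an angle $\vartheta$. The function $A$ is supported in $(0,\pi)$ and equals $r$ on the support of $a_1$. The function $a_2$ is supported in $(\pi,2\pi)$. Also $\int a_1=1$ and $\int a_2=\pi/2$.

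Put

$$S(w,\lambda)=\sum_{j\ge1}2^{-jr}\chi(2^j\lambda)S_0(2^jw),$$

and define $g$ from $g_0$ in the same way. The summands have disjoint supports, so $S$ and $g$ have bounded derivatives through order $r$. If $\lambda=2^{-j}$, then $S=\lambda^rS_0(w/\lambda)$ and $g=\lambda^rg_0(w/\lambda)$. For $p\in[-1,1]$ consider

$$\begin{aligned}
\dot\vartheta&=\mu,\qquad\dot\mu=\dot\lambda=0,\\
\dot w&=\mu a_2(\vartheta)b,\\
\dot b&=-A'(\vartheta)b+\mu a_1(\vartheta)S(w,\lambda)-\mu a_2(\vartheta)w,\\
\dot y&=a_1(\vartheta)[p-g(w,\lambda)].
\end{aligned}\tag{12}$$

Use the coordinates $X=(X_0,\dots,X_6)=(\cos\vartheta,\sin\vartheta,\mu,\lambda,w,b,y)$, and extend the functions of $\vartheta$ to bounded smooth functions on the plane. Let $f_p$ be the time-one map.

To obtain a scalar measurement, add a clock $\phi$ modulo 7 with $\dot\phi=1$, again embedded in a plane. Multiply the right sides of Eq. (12) by a smooth nonnegative function of $\phi$, supported in $(6,7)$ and with integral one. Take $\Delta t=1$ and $\phi(0)=0$. Then $X$ is frozen during each block of seven samples, and advances by $f_p$ between blocks. Choose a smooth $h$ that equals $(X_j+10j)/200$ when $\phi=j\in\{0,\dots,6\}$.

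The orbits used below have $|X_j|\le2$ during the record, so a clean sample reveals $j$. The 13 samples before time $n$ contain the whole preceding block, from which $f_p$ predicts $u_n$. Joining the seven formulas by smooth cutoffs in $v_1$ gives a predictor satisfying (C$_r$) and (S).

The $y$ component of $f_p-f_{p^*}$ is $(p-p^*)\int_0^1a_1(\vartheta+\mu t)\,dt$. The time average of $a_1$ is at least $1/(4\pi)$ on any interval containing a revolution of $\vartheta$. By the Cauchy–Schwarz inequality, (I) holds with a fixed $\kappa$ as soon as $N\ge C/\mu$.

*The orbits.* Let $\lambda=2^{-j}\le1/32$, $\mu=1/\log(1/\lambda)$ and $\vartheta(0)=y(0)=0$. Let $(w_i,b_i)$ be the state at the start of revolution $i$.

During the first half of a revolution $w$ is constant. Since $e^{r/\mu}=\lambda^{-r}$,

$$e^{A(\vartheta)/\mu}b=b_i+S_0(w_i/\lambda)\int_0^\vartheta a_1.\tag{13}$$

The second half rotates $(w,b)$ into $(b,-w)$. Thus $b_i=-w_{i-1}$ and

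$$w_{i+1}+w_{i-1}=S_0(w_i/\lambda).\tag{14}$$

Take integers $\nu_i$, $i\in\mathbb Z$, with $0\le\lambda\nu_i\le1$. Solve the linear equations

$$w_i=\lambda\nu_i+\frac\lambda{10}(w_{i+1}+w_{i-1})$$

by a Neumann series. The solution operator $(\lambda\nu_i)\mapsto(w_i)$ has norm at most $10/9$ on both $\ell^\infty$ and $\ell^2$. Hence $|w_i/\lambda-\nu_i|\le2/9<1/4$. It follows that Eq. (14) holds and that $g(w_i,\lambda)=(-1)^{\nu_i}\lambda^r$. Therefore $y$ stays zero if $p=\lambda^r$ and the digits are even. It also stays zero if $p=-\lambda^r$ and the digits are odd.

Set $\nu_i=0$ outside $0\le i\le N$. The record does not reach those revolutions. By Eqs. (13) and (14), during revolution $i$ the pair $(w,b)$ is a linear function of $(w_{i-1},w_i,w_{i+1})$, with

$$w^2+b^2\le w_{i-1}^2+w_i^2+w_{i+1}^2.$$

The coefficients depend on neither the digits nor $p$. In both cases, then, the clean record is $\mathbf u_0+\lambda\sum_{i=0}^N\nu_i\mathbf e_i$, with the same vectors $\mathbf u_0,\mathbf e_i\in\mathbb R^N$. A revolution contains at most $2\pi/\mu+1$ blocks, so

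$$|\mathbf e_i|^2\le3(10/9)^2(2\pi/\mu+1)/200^2\le\log(1/\lambda).$$

*Indistinguishability.* Let $M\le1/\lambda$ be a positive integer. Draw $\nu_0,\dots,\nu_N$ independently from the binomial law with $M$ trials and probability $1/2$. Condition them to be even when $p=\lambda^r$, and odd when $p=-\lambda^r$.

Change the law of one digit at a time, conditioning on the others. Only the component of the data along $\mathbf e_i$ is affected. In units of $\sigma$, its density changes by $2^{1-M}$ times the $M$th difference of the standard normal density $\varphi$, with step $\delta=\lambda|\mathbf e_i|/\sigma$. That difference has $L^1$ norm at most

$$\delta^M\|\varphi^{(M)}\|_1=\delta^ME|\mathrm{He}_M(\xi)|\le\delta^M\sqrt{M!}.$$

The total variation distance between the two laws of the whole record is therefore at most

$$(N+1)\big[M\lambda^2\log(1/\lambda)/\sigma^2\big]^{M/2}.\tag{15}$$

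*The choice of scales.* Put $L=\log N$, $x=\sigma\sqrt{L/\Lambda}$ and $\ell=\log(1+x)$, so that $\rho(\sigma/\sqrt\Lambda,N)=\ell/L$. Take $M=\lceil4L/(1+\ell)\rceil$, and let $\lambda$ be the power of $1/2$ in $(\ell/(64L),\ell/(32L)]$.

For large $N$ we have $\Lambda\ge1$ and $1+\ell\le L$. Hence $M\le5L/(1+\ell)$, $M\lambda\le1$ and $\lambda\le1/32$. From $\ell\ge\min(1,x)/2$ we get $L/\ell\le2e^{2\Lambda}$, and so $\log(1/\lambda)\le7\Lambda=O(\log N)$. In particular $N\ge C/\mu$, as (I) required.

Since $\ell^2\le x^2/(1+x)$, the bracket in Eq. (15) is at most

$$\frac{35}{1024}\frac{\ell^2}{x^2}\le e^{-(1+\ell)}.$$

The distance is thus at most $(N+1)/N^2\le1/2$. Every estimate satisfies $|\hat p-\lambda^r|+|\hat p+\lambda^r|\ge2\lambda^r$. Integrating against the smaller of the two densities shows that the two mean errors sum to at least $\lambda^r$. Some choice of sign and digits therefore has mean error at least $\lambda^r/2\ge c(\ell/L)^r$. ∎

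## V. Conclusion

The error floor of the synchronization method can be removed by correcting its cost function. The corrected estimate converges at every Gaussian noise level. For $r$ bounded derivatives the optimal rate is $(\log\log N/\log N)^r$, and it can be reached without knowing the variance. For analytic models the error can be reduced to the unavoidable $\sigma/\sqrt N$ plus exponentially small terms.

The lower bound concerns the worst case, and particular models or typical initial conditions may allow faster rates. We do not claim that the analytic bound at fixed $\sigma$ is optimal. Condition (I) must be checked for the trajectory at hand, and we have not checked it for the passivation model of Ref. [1]. We report no simulations, so the size of the constants for real devices remains to be measured.

## References

1. J. Goodwin, R. Brown and L. Junge, arXiv:chao-dyn/9811002 (1998).
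2. U. Parlitz, L. Junge and L. Kocarev, Phys. Rev. E **54**, 6253 (1996).
3. E. Carlson, J. Hudson, A. Larios, V. R. Martinez, E. Ng and J. P. Whitehead, Discrete Contin. Dyn. Syst. **42**, 3809 (2022).
4. M. J. Ahmad, A. Biswas and K. Hoffman, arXiv:2606.29291 (2026).
5. A. Wang, E. Carlson and F. Hoffmann, arXiv:2606.18568 (2026).
6. P. E. McSharry and L. A. Smith, Phys. Rev. Lett. **83**, 4285 (1999).
7. K. McGoff and A. B. Nobel, arXiv:1611.06173 (2016).
8. K. McGoff, S. Mukherjee, A. Nobel and N. Pillai, Ann. Statist. **43**, 1 (2015).
9. D. A. Messenger and D. M. Bortz, arXiv:2211.16000 (2022).
10. M.-L. Taupin, Ann. Statist. **29**, 66 (2001); C. Butucea and M.-L. Taupin, Ann. Inst. H. Poincaré Probab. Statist. **44**, 393 (2008).
11. J. Dedecker, A. Samson and M.-L. Taupin, ESAIM Probab. Stat. **18**, 277 (2014).
12. L. A. Stefanski, Commun. Statist. Theory Methods **18**, 4335 (1989).
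13. O. Lepski, A. Nemirovski and V. Spokoiny, Probab. Theory Relat. Fields **113**, 221 (1999); T. T. Cai and M. G. Low, Ann. Statist. **39**, 1012 (2011).
14. Y. Wu and P. Yang, Ann. Statist. **48**, 1981 (2020).
15. V. Koltchinskii and M. Zhilova, arXiv:1810.02767 (2018).
16. S. Aubry and G. Abramovici, Physica D **43**, 199 (1990).
17. T. Sauer, J. A. Yorke and M. Casdagli, J. Stat. Phys. **65**, 579 (1991).
18. R. A. DeVore and G. G. Lorentz, *Constructive Approximation* (Springer, 1993), Ch. 7.
19. N. Levenberg, Surv. Approx. Theory **2**, 92 (2006).
20. S. Janson, *Gaussian Hilbert Spaces* (Cambridge University Press, 1997), Ch. 5.
21. A. Kukush, I. Markovsky and S. Van Huffel, Comput. Statist. Data Anal. **47**, 123 (2004).
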